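\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{main_theorem}{Theorem}
\expandafter\def\csname themain_theorem\endcsname{\Alph{main_theorem}}
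\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Limit theorems for random isometries]
{Local limit theorems for random isometries without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the image $S_n$ of the origin under a product of $n$ independent random motions of $\RR^d$ whose common law
generates a dense subgroup. For $d \geq 3$ we prove a local limit theorem which holds for every such law, with no
condition on moments and no regular variation. Its main term is rotation invariant and explicit. We deduce a
description of the domains of attraction, local convergence to the isotropic stable laws, and a formula of P\'olya
type. We also prove that $S_n$ equidistributes in the sense of Arnold and Krylov: always in the plane, and for
$d \geq 3$ under either a logarithmic moment or a spectral gap.
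\end{abstract}

\maketitle

\section{Introduction}
Let $B^\alpha$, $0 < \alpha \leq 2$, be the isotropic stable process in $\RR^d$ with the characteristic exponent
$\abs{\xi}^\alpha$, and let $p_\alpha(x, t)$ be its transition density. For $\alpha < 2$, P\'olya \cite{polya} and
Blumenthal and Getoor \cite{bg} found that
\begin{equation}
	\label{eq:polya}
	p_\alpha(x, t) \sim
	\frac{\alpha 2^{\alpha-1} \Gamma((d+\alpha)/2)}{\pi^{d/2} \Gamma(1-\alpha/2)} \, t \abs{x}^{-d-\alpha},
	\quad \text{as } t \abs{x}^{-\alpha} \to 0.
\end{equation}
Bendikov, Cygan and Trojan \cite{bct} showed that a class of subordinate random walks on $\ZZ^d$ imitates $B^\alpha$
in three ways: these walks satisfy a functional limit theorem, a strong ratio limit theorem with an exact on-diagonal
asymptotic, and an analogue of \eqref{eq:polya}. There the isotropy is supplied by the central limit theorem for the
underlying walk, and the tails are regularly varying by assumption.

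In this article the isotropy is supplied by random rotations, and the tails are arbitrary. Let
$G = \RR^d \rtimes \SO(d)$ be the group of motions $g(y) = v + \theta y$. We write $\mu \in \mathscr{D}$ if $\mu$ is a
probability measure on $G$ whose support generates a dense subgroup. Such a measure may be purely atomic and it need
not be symmetric. Given independent motions $X_i = (v_i, \theta_i)$ with the law $\mu$, we put
\[
	S_n = X_1 X_2 \cdots X_n(0) = v_1 + \theta_1 v_2 + \ldots + \theta_1 \cdots \theta_{n-1} v_n.
\]
For a fixed $n$ it has the same law as the point $X_n \cdots X_1(0)$ of a random orbit.

The question whether such orbits are equidistributed goes back to Arnold and Krylov \cite{ak}. The first results, in
the plane, are due to Kazhdan \cite{kazhdan} and Guivarc'h \cite{guivarch}. For measures with a density a local limit
theorem was obtained by Baldi, Bougerol and Cr\'epel \cite{bbc}. Singular measures in all dimensions were treated by
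Varj\'u \cite{varju}. He allows any group of rotations, assuming a moment of order greater than $d^2 + 3d$. In the
semisimple case, which includes $\mu \in \mathscr{D}$ for $d \geq 3$, he needs a moment of order greater than two and
reaches stretched exponentially small scales. Finer scales were studied by Lindenstrauss and Varj\'u \cite{lv} under a
spectral gap, and by Drogin and Hern\'andez \cite{dh} in the plane. All these local theorems have a Gaussian main term.

Our first result requires nothing from the tails. Let $(v, \theta)$ have the law $\mu$, and set
\[
	\Theta = \EE \theta, \qquad
	a_r = \EE\big(v; \abs{v} \leq 1/r\big), \qquad
	b_r = \EE\big(\theta^{-1} v; \abs{v} \leq 1/r\big).
\]
Let $j_d(\abs{\xi})$ be the characteristic function of the uniform law on the unit sphere. We define
\begin{equation}
	\label{eq:Psi}
	\Psi(r) = \EE\big(1 - j_d(r \abs{v})\big) + \frac{r^2}{d} \sprod{b_r}{(I - \Theta)^{-1} a_r}
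\end{equation}
and
\begin{equation}
	\label{eq:q}
	q(x, n) = (2\pi)^{-d} \int_{\abs{\xi} \leq r_0} e^{i \sprod{\xi}{x}} e^{-n \Psi(\abs{\xi})} \ud \xi,
\end{equation}
where $r_0 > 0$ is a small constant fixed in Lemma \ref{lem:Psi}. By $B(x, \rho)$ we denote the open Euclidean ball
and by $\abs{B(x,\rho)}$ its volume.

\begin{main_theorem}
	\label{thm:A}
	Let $d \geq 3$. There is $\gamma > 0$, depending only on $d$, with the following property. For every
	$\mu \in \mathscr{D}$ there is $C > 0$ such that for all $n \in \NN$, $x \in \RR^d$ and
	$e^{-n^\gamma} \leq \rho \leq 1$,
	\[
		\bigg| \frac{\PP\big(S_n \in B(x, \rho)\big)}{\abs{B(x, \rho)}} - q(x, n) \bigg|
		\leq C n^{-\gamma} q(0, n) + C e^{-n^\gamma}.
	\]
	The last term can be omitted if
	\begin{equation}
		\label{eq:log}
		\EE \log^{2/\gamma}(2 + \abs{v}) < \infty.
	\end{equation}
\end{main_theorem}

The theorem covers walks which have no scaling limit at all. When the variance is infinite, the second summand in
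\eqref{eq:Psi} is of smaller order than the first, so to the leading order $\Psi$ depends only on the law of the
length of a step. The next theorem describes the walks which do have a scaling limit. We write
$p(x, n) = \PP(S_n \in B(x, 1)) / \abs{B(x, 1)}$ and $V(t) = \EE(\abs{v}^2; \abs{v} \leq t)$.

\begin{main_theorem}
	\label{thm:B}
	Let $d \geq 3$ and $\mu \in \mathscr{D}$.
	\begin{enumerate}
	\item There are $s_n > 0$ such that $S_n/s_n$ converges in law to a limit other than $\delta_0$ if and only if $V$
	varies regularly at infinity of index $2 - \alpha$ for some $0 < \alpha \leq 2$.
	\item In that case, if $s_n \to \infty$ and $n \Psi(1/s_n) \to 1$, then $(S_{[nt]}/s_n : t \geq 0)$ converges to
	$B^\alpha$ in the Skorohod space, and
	\[
		\lim_{n \to \infty} \sup_{x \in \RR^d} \big| s_n^d \, p(x, n) - p_\alpha(x/s_n, 1) \big| = 0.
	\]
	\item If $\PP(\abs{v} > t) = c_0 t^{-\alpha} + \calO(t^{-\alpha-\beta})$ with $0 < \alpha < 2$ and $c_0, \beta > 0$,
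	then there is $\kappa > 0$ such that
	\[
		p(x, n) \sim \frac{c_0 \alpha \Gamma(d/2)}{2 \pi^{d/2}} \, n \abs{x}^{-d-\alpha}
	\]
	as $n \to \infty$ and $n \abs{x}^{-\alpha} \to 0$, provided that $\abs{x} \leq n^{1/\alpha + \kappa}$.
	\end{enumerate}
\end{main_theorem}

In contrast with sums of independent vectors, nothing is assumed here about the directions of the jumps. For instance,
all long jumps $v$ may point the same way. Finally, we return to the question of Arnold and Krylov. We say that $\mu$
has a \emph{spectral gap} if convolution by the law of $\theta$ has spectral radius less than one on the space of
functions in $L^2(\SO(d))$ with mean zero.

\begin{main_theorem}
	\label{thm:C}
	Let $\mu \in \mathscr{D}$. Assume that one of the following holds:
	\begin{enumerate}
	\item $d \geq 3$ and $\mu$ satisfies \eqref{eq:log};
	\item $d \geq 3$ and $\mu$ has a spectral gap;
	\item $d = 2$.
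	\end{enumerate}
	Then for all continuous compactly supported $f_1, f_2$ with $\int f_2 \neq 0$,
	\[
		\lim_{n \to \infty} \frac{\EE f_1(S_n)}{\EE f_2(S_n)} = \frac{\int f_1(x) \ud x}{\int f_2(x) \ud x}.
	\]
\end{main_theorem}

In the last two cases the tails are unrestricted. For $d \neq 4$, the spectral gap is known to hold when $\theta$ takes
finitely many values, all with algebraic entries, see \cite{bgam, bds}.

The proof of Theorem \ref{thm:A} uses the unitary representations of $G$ and the Solovay--Kitaev construction. Both
tools appear in \cite{varju}. They give a substitute for the spectral gap, but only on functions which do not oscillate
too fast, while a single long jump may produce arbitrarily fast oscillation. The new step is Lemma \ref{lem:insert}.
It says that a tiny random rotation can be inserted before a block of steps without long jumps at a negligible cost,
\emph{wherever the walker is}. Near the origin the rotation hardly moves the walker. Far from the origin the block
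spreads it so thinly that it is not seen locally, with or without the rotation. The modified walk has a true spectral
gap, and an elementary perturbation argument applies to it.

Convergence in law of products of random motions to stable limits was studied earlier by Khokhlov \cite{khokhlov}. In
the proof of Theorem \ref{thm:C} we borrow a product trick from \cite{lv} in the second case, and we adapt the method
of Chung and Erd\H{o}s \cite{ce} and Stone \cite{stone} in the third.

\section{Preliminaries}
\subsection{Random walks by isometries}
Until Section \ref{sub:plane} we assume that $d \geq 3$ and $\mu \in \mathscr{D}$. Positive constants $c$, $C$, and
the constants in $\calO(\cdot)$, depend only on $\mu$ unless stated otherwise.

Let $K = \SO(d)$. For a measure $\sigma$ on $G$, we denote by $\sigma^n$ its convolution power and by $\check\sigma$
its image under $g \mapsto g^{-1}$. If $\nu$ is a measure on $\RR^d$, then $\sigma * \nu$ is the image of
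$\sigma \otimes \nu$ under $(g, y) \mapsto g(y)$. Thus $\nu_n = \mu^n * \delta_0$ is the law of $S_n$. We write $\mu_R$
for the restriction of $\mu$ to $\{\abs{v} \leq R\}$, and $\bar\mu_R$ for this restriction normalized to have mass one.

Fix a unit vector $e_1$. For $r \geq 0$, the formula
\[
	\pi_r(v, \theta) \varphi(u) = e^{-i r \sprod{u e_1}{v}} \varphi(\theta^{-1} u), \qquad u \in K,
\]
defines a unitary representation of $G$ on $\calH = L^2(K)$. We put $\pi_r(\sigma) = \int \pi_r(g) \ud\sigma(g)$. With
the convention $\hat\nu(\xi) = \int e^{-i\sprod{\xi}{y}} \ud\nu(y)$ we have
\begin{equation}
	\label{eq:fourier}
	\widehat{\sigma * \delta_0}(r u e_1) = \pi_r(\sigma) \one (u).
\end{equation}
Let $\calH_\perp$ be the orthogonal complement of the constants, and let $\varphi_\perp$ be the projection of $\varphi$
on it. For a probability measure $\sigma$,
\begin{equation}
	\label{eq:form}
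	\norm{\varphi}^2 - \norm{\pi_r(\sigma)\varphi}^2
	= \frac12 \int_G \norm{\pi_r(g)\varphi - \varphi}^2 \ud(\check\sigma * \sigma)(g).
\end{equation}

For a finite signed measure $\nu$ on $\RR^d$ and $W > 0$ we set
\[
	N_W(\nu) = W^{-d} \int_{\abs{\xi} \leq W} \abs{\hat\nu(\xi)} \ud\xi.
\]
This seminorm is invariant under motions, so $N_W(\sigma * \nu) \leq N_W(\nu)$ for every probability measure $\sigma$
on $G$. If $\nu$ is a probability measure and $\calQ(\nu, t) = \sup_x \nu(B(x, t))$, then
\begin{equation}
	\label{eq:esseen}
	c \, \calQ(\nu, 1/W) \leq N_W(\nu) \leq C \calQ(\nu, 1/W)^{1/2}.
\end{equation}
The first bound is Esseen's inequality \cite{esseen}. The second follows from the Cauchy--Schwarz inequality, because
\[
	W^{-d} \int \abs{\hat\nu(\xi)}^2 e^{-\abs{\xi}^2/(2W^2)} \ud\xi
	= (2\pi)^{d/2} \iint e^{-W^2 \abs{y - y'}^2/2} \ud\nu(y) \ud\nu(y') \leq C \calQ(\nu, 1/W).
\]

\subsection{Approximation by words}
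We fix a left invariant Riemannian metric on $G$. Let $\Omega$ be the union of $K$ and the closed unit ball about $\id$.
A subset of $G$ is called $\delta$-\emph{dense} if every point of $\Omega$ lies within distance $\delta$ of one of its
elements. The following lemma is the Solovay--Kitaev theorem (see e.g. \cite{dn}). We include the usual argument, since
$G$ is not compact.

\begin{lemma}
	\label{lem:SK}
	There are $\delta_* > 0$, $A \geq 1$ and $C > 0$, depending only on $d$, such that if $F$ is $\delta_*$-dense and
	$0 < \epsilon < 1/2$, then the words in $F \cup F^{-1}$ of length at most $C \log^A(1/\epsilon)$ form an
	$\epsilon$-dense set. In particular, $F$ generates a dense subgroup.
\end{lemma}
\begin{proof}
	As $d \geq 3$, the Lie algebra of $G$ is perfect, so it has a basis of the form $[Y_i, Z_i]$, $1 \leq i \leq D$.
	Suppose that the words of length at most $m$ are $\delta$-dense, where $\delta$ is small. Any $g \in \Omega$ is a
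	product of such a word and an element $z = \exp(\sum_i t_i [Y_i, Z_i])$ with $\abs{t_i} \leq C\delta$. Let
	\[
		y_i = \exp\big(\operatorname{sgn}(t_i) \abs{t_i}^{1/2} Y_i\big), \qquad z_i = \exp\big(\abs{t_i}^{1/2} Z_i\big).
	\]
	The product of the commutators $y_i z_i y_i^{-1} z_i^{-1}$ is within $C\delta^{3/2}$ of $z$. The differential of the
	commutator map vanishes at $(\id, \id)$. Hence, if we replace $y_i$ and $z_i$ by words at distance at most $\delta$
	from them, the product moves by at most $C\delta^{3/2}$. For $\delta \leq \delta_*$ it follows that the words of
	length at most $(4D+1)m$ are $\delta^{4/3}$-dense. Iteration gives the lemma with $A = \log(4D+1)/\log(4/3)$.
\end{proof}

We cover $\Omega$ by finitely many open balls $O_1, \ldots, O_N$ of radius $\delta_*/2$.

\begin{lemma}
	\label{lem:dense}
	There are $k \in \NN$ and $R_0 \geq 1$ such that $(\check\mu_{R_0}^k * \mu_{R_0}^k)^k$ gives positive mass to each
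	ball $O_i$. The support of $\check\mu^m * \mu^m$ generates a dense subgroup for every $m \geq k$. Moreover,
	$\norm{\Theta^k} < 1$.
\end{lemma}
\begin{proof}
	Let $\Sigma = \supp \mu$ and $\Sigma_m = \Sigma^{-m} \Sigma^m$. These sets are symmetric, they contain $\id$, they
	increase with $m$, and $g^{-1} \Sigma_m g \subset \Sigma_{m+1}$ for $g \in \Sigma$. Let $H$ be the closed subgroup
	generated by their union. Then $g^{-1} H g \subset H$ for $g \in \Sigma$, and $\Sigma$ lies in one coset of $H$.
	We show that $H = G$.

	Let $K'$ be the closure of the projection of $H$ to $K$. A conjugate of a compact Lie group cannot be its proper
	subgroup. Therefore $K'$ is normalized by the rotation parts of $\Sigma$, and so it is normal in $K$. The quotient
	$K/K'$ has a dense cyclic subgroup. Since $K$ is perfect, $K' = K$. By Bieberbach's theorem, a discrete group of
	isometries has an abelian subgroup of finite index (see \cite[Section 3.2]{wolf}), so $H$ is not discrete. Its Lie
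	algebra is preserved by $\operatorname{Ad}(g)$ for $g \in \Sigma$, thus it is a non-zero ideal. Taking brackets with
	translations we see that such an ideal contains a non-zero translation, and hence all of them. Consequently,
	$\RR^d \subset H$ and $H = G$.

	For large $k$ the set $\Sigma_k^k$ meets every $O_i$, so $(\check\mu^k * \mu^k)^k(O_i) > 0$. The same holds for
	$\mu_{R_0}$ if $R_0$ is large. The second statement now follows from Lemma \ref{lem:SK}. Finally, if
	$\abs{\Theta^k y} = \abs{y}$, then $\theta_1 \cdots \theta_k y$ is almost surely constant. Then $y$ is fixed by the
	rotation parts of $\Sigma_k$, whence $y = 0$.
\end{proof}

In particular, $I - \Theta$ is invertible. The numbers $A$, $k$ and $R_0$ are fixed from now on.

\subsection{Asymptotics related to the exponent}
Let
\[
	h(r) = \EE \min\{1, r^2 \abs{v}^2\}.
\]
This function is continuous and non-decreasing, $h(0) = 0$, and $h(r) \geq c r^2$ for $r \leq 1$. We have
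$r\abs{a_r}, r \abs{b_r} \leq h(r)^{1/2}$, and
\begin{equation}
	\label{eq:j}
	c \min\{1, t^2\} \leq 1 - j_d(t) \leq C \min\{1, t^2\}, \qquad 1 - j_d(t) = \frac{t^2}{2d} + \calO(t^4).
\end{equation}

\begin{lemma}
	\label{lem:Psi}
	As $r$ tends to zero,
	\[
		\Psi(r) \sim
		\begin{cases}
			\EE\big(1 - j_d(r\abs{v})\big) & \text{if } \EE\abs{v}^2 = \infty, \\
			(2d)^{-1} r^2 \, \EE \abs{X_1(x_0) - x_0}^2 & \text{if } \EE\abs{v}^2 < \infty,
		\end{cases}
	\]
	where $x_0 = (I - \Theta)^{-1} \EE v$. There is $0 < r_0 \leq 1$ such that $c h \leq \Psi \leq C h$ on $(0, r_0]$.
\end{lemma}
\begin{proof}
	For every $t > 0$, both $r\abs{a_r}$ and $r\abs{b_r}$ are at most $rt + h(r)^{1/2} \PP(\abs{v} > t)^{1/2}$. If the
	variance is infinite, then $r^2 = o(h(r))$, so the second summand in \eqref{eq:Psi} is $o(h(r))$. The first one is
	comparable to $h(r)$ by \eqref{eq:j}. If the variance is finite, then
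	\[
		\lim_{r \to 0} 2d r^{-2} \Psi(r) = \EE\abs{v}^2 + 2 \EE\sprod{v}{\theta x_0} = \EE\abs{v + \theta x_0 - x_0}^2.
	\]
	This number is positive, because a dense subgroup has no fixed point.
\end{proof}

The next lemma explains where $\Psi$ comes from.

\begin{lemma}
	\label{lem:block}
	If $\ell \in \NN$, $r > 0$ and $\ell^6 h(r) \leq 1$, then
	\begin{gather}
		\label{eq:block1}
		\norm{\pi_r(\mu^\ell)\one - \one} + \norm{\pi_r(\mu^\ell)^*\one - \one} \leq C h(r)^{1/2}, \\
		\label{eq:block2}
		\sprod{\pi_r(\mu^\ell)\one}{\one} = 1 - \ell \Psi(r) + \calO(h(r)).
	\end{gather}
\end{lemma}
\begin{proof}
	Let $\abs{\xi} = r$ and $h = h(r)$. We put $w_m = \theta_1 \cdots \theta_{m-1} v_m$ and
	\[
		w_m' = w_m 1_{\{\abs{v_m} \leq 1/r\}}, \qquad
		z_m = e^{-i\sprod{\xi}{w_m}} - 1, \qquad
		t_m = \min\{1, r\abs{v_m}\}.
	\]
	The variables $t_m$ are independent, $\EE t_m^2 = h$, and
	\[
		\abs{z_m} \leq 2 t_m, \qquad \abs{z_m + i \sprod{\xi}{w'_m}} \leq 2 t_m^2.
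	\]
	Since $\abs{1 + z_m} = 1$, the product $e^{-i\sprod{\xi}{S_\ell}} = \prod_m (1 + z_m)$ differs from
	$1 + \sum_m z_m$ by at most $\sum_{l < m} \abs{z_l z_m}$. As $\EE w'_m = \Theta^{m-1} a_r$, Lemma \ref{lem:dense}
	gives
	\[
		\abs{\hat\nu_\ell(\xi) - 1} \leq C r \abs{a_r} + C \ell^2 h \leq C h^{1/2}.
	\]
	The same argument applies to $\check\mu$, and \eqref{eq:block1} follows.

	Expanding the product one step further, we get
	\[
		\hat\nu_\ell(\xi) = 1 + \sum_m \EE z_m - \sum_{l < m} \EE \sprod{\xi}{w'_l} \sprod{\xi}{w'_m}
		+ \calO\big(\ell^3 h^{3/2}\big).
	\]
	We average it over the sphere $\abs{\xi} = r$. Because $\EE \sprod{w'_l}{w'_m} = \sprod{b_r}{\Theta^{m-l-1} a_r}$,
	we obtain
	\[
		\sprod{\pi_r(\mu^\ell)\one}{\one}
		= 1 - \ell \, \EE\big(1 - j_d(r\abs{v})\big) - \frac{r^2}{d} \sum_{l < m} \sprod{b_r}{\Theta^{m-l-1} a_r} + \calO(h).
	\]
	It remains to note that $\sum_{l < m} \Theta^{m-l-1} = \ell (I - \Theta)^{-1} + \calO(1)$ and
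	$r^2 \abs{a_r} \abs{b_r} \leq h$.
\end{proof}

\section{The characteristic function}
To a large integer $n$ we attach the parameters
\begin{equation}
	\label{eq:param}
	M = n^{1/(100A + 40)}, \qquad \epsilon = e^{-3M^3}, \qquad L = M^{3A}, \qquad \ell = k \lceil L^4 M^4 \rceil,
\end{equation}
and we choose $r_n$ so that $n h(r_n) = L^2 M^3$. For large $n$ we have
\begin{equation}
	\label{eq:small}
	\ell^8 \leq n, \qquad h(r_n) \leq \ell^{-7}, \qquad r_n \leq \min\{r_0, 1/M\}.
\end{equation}
Let $\hat q_n(\xi) = e^{-n\Psi(\abs{\xi})} 1_{\{\abs{\xi} \leq r_0\}}$. By Lemma \ref{lem:Psi},
\begin{equation}
	\label{eq:qtail}
	\hat q_n(\xi) \leq e^{-cM^3} \quad \text{for } \abs{\xi} \geq r_n.
\end{equation}
Theorems \ref{thm:A} and \ref{thm:B} will be derived from the following estimate.

\begin{theorem}
	\label{thm:fourier}
	For all large $n$, if $R \geq R_0$ and $W > 0$ satisfy
	\begin{equation}
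		\label{eq:RW}
		\PP(\abs{v} > R) \leq \ell^{-3} \quad \text{and} \quad 1 \leq RW \leq e^M,
	\end{equation}
	then
	\[
		\int_{\abs{\xi} \leq W} \abs{\hat\nu_n(\xi) - \hat q_n(\xi)} \ud\xi
		\leq \frac{C}{M} \int_{\abs{\xi} \leq W} \hat q_n(\xi) \ud\xi + C W^d e^{-M^2}.
	\]
\end{theorem}

We stress that $R$ may be arbitrarily large, and that no constant in this section depends on $R$ or $W$. The proof is
preceded by two lemmas. Let $\Delta$ be the Laplace operator of a bi-invariant metric on $K$, and let $\omega$ be the
heat kernel measure on $K \subset G$ at time $\epsilon^2$. The operator $J = \pi_r(\omega) = e^{\epsilon^2 \Delta}$ does
not depend on $r$. It satisfies $0 \leq J \leq I$ and $\norm{(-\Delta)^{1/2} J} \leq 1/\epsilon$. Moreover,
\begin{equation}
	\label{eq:omega}
	\int_K \norm{\theta - I} \ud\omega(\theta) \leq C \epsilon.
\end{equation}

\begin{lemma}
	\label{lem:poincare}
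	For $R \geq R_0$, $0 \leq r \leq 1/\epsilon$ and $\varphi \in \calH$,
	\[
		\norm{\varphi_\perp}
		\leq C L \big(\norm{\varphi}^2 - \norm{\pi_r(\bar\mu_R^k) J \varphi}^2\big)^{1/2} + C \epsilon \norm{\varphi}.
	\]
\end{lemma}
\begin{proof}
	Let $\psi = J\varphi$, and let $\eta^2$ be the expression in the brackets. It is the sum of the non-negative numbers
	$\norm{\varphi}^2 - \norm{\psi}^2$ and $\norm{\psi}^2 - \norm{\pi_r(\bar\mu_R^k)\psi}^2$. The first of them
	dominates $\norm{\varphi - \psi}^2$, since $0 \leq J \leq I$.

	The function $D(g) = \norm{\pi_r(g)\psi - \psi}$ is subadditive, and $D(g^{-1}) = D(g)$. As
	$\bar\mu_R \geq \mu_{R_0}$, formula \eqref{eq:form} implies
	\[
		\int_G D^2 \ud(\check\mu_{R_0}^k * \mu_{R_0}^k)^k \leq 2 k^2 \eta^2.
	\]
	By Lemma \ref{lem:dense}, each ball $O_i$ contains a point at which $D \leq C\eta$. These points form a
	$\delta_*$-dense set. By Lemma \ref{lem:SK}, any $\theta \in K$ can be written as $\theta = w z$, where
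	$D(w) \leq C L \eta$ and $z = (y, \exp Y)$ with $\abs{y} + \abs{Y} \leq C\epsilon^2$. We have
	\[
		D(z) \leq r \abs{y} \norm{\psi} + C \abs{Y} \norm{(-\Delta)^{1/2} \psi} \leq C \epsilon \norm{\varphi}.
	\]
	Therefore
	\[
		\norm{\psi_\perp} \leq \int_K D(\theta) \ud\theta \leq C L \eta + C \epsilon \norm{\varphi}.
	\]
	Since $\norm{\varphi_\perp} \leq \norm{\psi_\perp} + \eta$, the lemma follows.
\end{proof}

\begin{lemma}
	\label{lem:insert}
	Under the assumptions of Theorem \ref{thm:fourier}, for every probability measure $\nu$ on $\RR^d$,
	\[
		N_W\big(\mu_R^\ell * \nu - \mu_R^\ell * \omega * \nu\big) \leq C e^{-M^3/2}.
	\]
\end{lemma}
\begin{proof}
	By convexity we may take $\nu = \delta_y$. If $\abs{y} \leq R e^{2M^3}$, then \eqref{eq:omega} gives
	\[
		N_W(\delta_y - \omega * \delta_y) \leq C W \abs{y} \epsilon \leq C e^{M - M^3},
	\]
	which is enough. The measure $\omega * \delta_y$ is carried by the sphere of radius $\abs{y}$. Hence, by
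	\eqref{eq:esseen}, it remains to prove that
	\begin{equation}
		\label{eq:far}
		\calQ(\bar\mu_R^\ell * \delta_y, 1/W) \leq C e^{-M^3} \quad \text{for } \abs{y} > R e^{2M^3}.
	\end{equation}
	Let $g$ have the law $\bar\mu_R^\ell$, and let $\vartheta$ be its rotation part. Then
	$\abs{g(y) - \vartheta y} \leq \ell R$. Put $t = e^{-M^3}$ and $z = y/\abs{y}$. Since $1/W \leq R$, the condition that
	$g(y)$ belongs to a given ball of radius $1/W$ confines $\vartheta z$ to a set of diameter at most
	$2(\ell+1) e^{-2M^3} \leq t$. So we need to bound $\PP(\abs{\vartheta z - z'} \leq t)$ for a unit vector $z'$.

	Let $\tilde\vartheta$ be the rotation part of an element with the law $(\bar\mu_R^k * \omega)^{\ell/k}$. By
	\eqref{eq:omega}, the natural coupling satisfies $\EE\norm{\tilde\vartheta - \vartheta} \leq C \ell \epsilon$. Thus
	\[
		\PP(\abs{\vartheta z - z'} \leq t) \leq \PP(\abs{\tilde\vartheta z - z'} \leq 2t) + C \ell \epsilon / t.
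	\]
	Let $\varphi$ and $\varphi'$ be the indicators of the sets $\{u : \abs{u e_1 - z} \leq t\}$ and
	$\{u : \abs{u e_1 - z'} \leq 3t\}$. Both sets have measure comparable to $t^{d-1}$. If
	$\abs{\tilde\vartheta z - z'} \leq 2t$, then $\sprod{\pi_0(\tilde\vartheta)\varphi}{\varphi'} = \norm{\varphi}^2$.
	The operator $P = \pi_0(\bar\mu_R^k) J$ fixes the constants and preserves $\calH_\perp$. By Lemma
	\ref{lem:poincare}, its norm on $\calH_\perp$ is at most $1 - cL^{-2}$. Therefore
	\[
		\PP(\abs{\tilde\vartheta z - z'} \leq 2t)
		\leq \frac{\sprod{P^{\ell/k}\varphi}{\varphi'}}{\norm{\varphi}^2}
		\leq C t^{d-1} + C (1 - cL^{-2})^{\ell/k}.
	\]
	In view of \eqref{eq:param}, this proves \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
	Write $n = m \ell + \ell'$ with $0 \leq \ell' < \ell$. We introduce the probability measures
	\[
		\sigma = (\mu^\ell - \mu_R^\ell) + \mu_R^\ell * \omega, \qquad
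		\tilde\nu_n = \mu^{\ell'} * \sigma^m * \delta_0.
	\]
	Replacing the $m$ factors $\mu^\ell$ by $\sigma$ one at a time and using Lemma \ref{lem:insert}, we get
	\begin{equation}
		\label{eq:replace}
		N_W(\nu_n - \tilde\nu_n) \leq C n e^{-M^3/2} \leq e^{-M^2}.
	\end{equation}
	Fix $0 < r \leq W$ and note that $r \leq e^M \leq 1/\epsilon$. Let $T = \pi_r(\sigma)$ and
	$\calE_r(\varphi) = \norm{\varphi}^2 - \norm{T\varphi}^2$. Since $J\one = \one$, we have
	\begin{equation}
		\label{eq:T1}
		T\one = \pi_r(\mu^\ell)\one.
	\end{equation}
	By \eqref{eq:RW}, $\sigma \geq \frac12 \bar\mu_R^\ell * \omega$. Convexity of the squared norm then shows that
	\[
		2 \calE_r(\varphi) \geq \norm{\varphi}^2 - \norm{\pi_r(\bar\mu_R^\ell) J \varphi}^2
		\geq \norm{\varphi}^2 - \norm{\pi_r(\bar\mu_R^k) J \varphi}^2,
	\]
	and Lemma \ref{lem:poincare} yields
	\begin{equation}
		\label{eq:star}
		\norm{\varphi_\perp} \leq C L \, \calE_r(\varphi)^{1/2} + C \epsilon \norm{\varphi}.
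	\end{equation}
	We treat low and high frequencies separately.

	\begin{claim}
		\label{cl:low}
		If $r \leq r_n$, then
		$\norm{\pi_r(\mu^{\ell'}) T^m \one - e^{-n\Psi(r)} \one} \leq C M^{-1} e^{-n\Psi(r)}$.
	\end{claim}
	Let $h = h(r)$. By \eqref{eq:small}, $h \leq \ell^{-7}$, so Lemma \ref{lem:block} applies. We first show that
	\begin{equation}
		\label{eq:b}
		\norm{(T\one)_\perp} \leq b, \qquad \norm{(T^*\one)_\perp} \leq b, \qquad \text{where } b = C h^{1/2}.
	\end{equation}
	The first bound follows from \eqref{eq:T1} and \eqref{eq:block1}. For the second, we write
	\[
		T^*\one = J \pi_r(\mu^\ell)^* \one + (I - J) \pi_r(\mu^\ell - \mu_R^\ell)^* \one.
	\]
	The first summand is controlled by \eqref{eq:block1}. Let $F$ be the event that $\abs{v_i} > R$ for some
	$i \leq \ell$. Then $\PP(F) \leq \ell^{-2}$. Since $I - J$ is a contraction which annihilates the constants, the norm
	of the second summand is at most
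	\[
		\EE\Big(\sum_{i=1}^\ell \min\{2, r\abs{v_i}\}; F\Big) \leq 2 \ell h^{1/2} \PP(F)^{1/2} \leq 2 h^{1/2}.
	\]
	This proves \eqref{eq:b}.

	By \eqref{eq:star}, $\norm{T\varphi} \leq (1 - \eta)\norm{\varphi}$ for $\varphi \in \calH_\perp$, where
	$\eta = cL^{-2}$. By \eqref{eq:block2}, the number $a = \sprod{T\one}{\one}$ equals $1 - \ell\Psi(r) + \calO(h)$. For
	large $n$ we therefore have $\abs{1 - a} + 2b^2/\eta \leq \eta/2$. Let $T^i\one = x_i \one + y_i$ with
	$y_i \in \calH_\perp$. Then
	\[
		\abs{x_{i+1} - a x_i} \leq b \norm{y_i}, \qquad \norm{y_{i+1}} \leq b \abs{x_i} + (1 - \eta)\norm{y_i}.
	\]
	We deduce by induction that $\norm{y_i} \leq (2b/\eta) \abs{x_i}$. Indeed, if this holds for $i$, then
	\[
		\abs{x_{i+1}} \geq (1 - \eta/2)\abs{x_i} \quad \text{and} \quad
		\norm{y_{i+1}} \leq (2b/\eta)(1 - \eta/2)\abs{x_i}.
	\]
	Consequently,
	\[
		x_{i+1}/x_i = a + \calO(L^2 h) = \exp\big(-\ell\Psi(r) + \calO(L^2 h)\big).
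	\]
	Since $m L^2 h \leq L^4 M^3/\ell \leq 1/M$ and $\ell' \Psi(r) \leq C\ell^{-6}$, we obtain
	\[
		x_m = e^{-n\Psi(r)} \big(1 + \calO(1/M)\big).
	\]
	Finally, $\norm{y_m} \leq C L^2 h^{1/2} \abs{x_m}$ and
	$\norm{\pi_r(\mu^{\ell'})\one - \one} \leq C h^{1/2}$. As $L^2 h^{1/2} \leq 1/M$, the claim follows.

	\begin{claim}
		\label{cl:high}
		If $r \geq r_n$, then $\norm{T^m} \leq e^{-cM^3}$.
	\end{claim}
	Let $S'_\ell$ be an independent copy of $S_\ell$. By \eqref{eq:T1} and \eqref{eq:fourier},
	\[
		\calE_r(\one) = \EE\big(1 - j_d(r \abs{S_\ell - S'_\ell})\big).
	\]
	In view of \eqref{eq:j}, this is comparable to a non-decreasing function of $r$. Hence, by Lemmas \ref{lem:block}
	and \ref{lem:Psi},
	\[
		\calE_r(\one) \geq c \, \calE_{r_n}(\one) \geq c \big(2\ell\Psi(r_n) - C h(r_n)\big) \geq c \, \ell L^2 M^3/n.
	\]
	The function $\calE_r^{1/2}$ is a seminorm dominated by the norm. If $\varphi = x\one + \varphi_\perp$ is a unit
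	vector, then $\abs{x} \geq 1 - \norm{\varphi_\perp}$, and so
	\[
		\calE_r(\one)^{1/2} \leq \calE_r(\varphi)^{1/2} + 2\norm{\varphi_\perp}
		\leq C L \, \calE_r(\varphi)^{1/2} + C\epsilon,
	\]
	by \eqref{eq:star}. Because $\epsilon^2 = o(1/n)$, we conclude that $\norm{T}^2 \leq 1 - c \ell M^3/n$. This gives the
	claim, as $m \geq n/(2\ell)$.

	By \eqref{eq:fourier}, the function $\pi_r(\mu^{\ell'}) T^m \one$ is the Fourier transform of $\tilde\nu_n$ on the
	sphere of radius $r$. We integrate Claims \ref{cl:low} and \ref{cl:high} in polar coordinates and use
	\eqref{eq:qtail}. This gives the theorem with $\tilde\nu_n$ in place of $\nu_n$, and \eqref{eq:replace} completes the
	proof.
\end{proof}

\section{Asymptotics of transition functions}
\label{sec:asymp}
In this section we prove Theorem \ref{thm:A} with $\gamma = 1/(200A + 80)$, so that $n^\gamma = \sqrt{M}$. Clearly
$\abs{q(x, n)} \leq q(0, n)$. By \eqref{eq:small} and \eqref{eq:qtail} we also have
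\begin{equation}
	\label{eq:grad}
	\abs{\nabla_x q(x, n)} \leq M^{-1} q(0, n) + C e^{-cM^3}.
\end{equation}
Let $U_n$ be the smallest $R \geq R_0$ for which $\PP(\abs{v} > R) \leq \ell^{-3}$. The following lemma deals with very
heavy tails.

\begin{lemma}
	\label{lem:heavy}
	If $n$ is large and $U_n > e^{M/2}$, then
	\[
		q(0, n) \leq C e^{-M} \quad \text{and} \quad \calQ\big(\nu_n, U_n e^{-M/2}\big) \leq C e^{-M}.
	\]
\end{lemma}
\begin{proof}
	By minimality of $U_n$ we have $\PP(\abs{v} \geq U_n) \geq \ell^{-3}$. Thus $n h(r) \geq \ell^5 \geq M^3$ for
	$r \geq 1/U_n$, and $\hat q_n(\xi) \leq e^{-cM^3}$ for $\abs{\xi} \geq 1/U_n$. This gives the first bound. Next, we
	apply Theorem \ref{thm:fourier} with $R = U_n$ and $W = e^{M/2}/U_n$. By \eqref{eq:esseen},
	\[
		\calQ(\nu_n, 1/W) \leq C N_W(\nu_n) \leq C (U_n W)^{-d} + C e^{-M^2} \leq C e^{-M}. \qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
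	We may assume that $n$ is large. If $U_n > e^{M/2}$, then by Lemma \ref{lem:heavy} both terms on the left-hand side are
	at most $C e^{d\sqrt{M} - M}$ in absolute value, and we are done.

	Suppose that $U_n \leq e^{M/2}$. We take $R = U_n$ and $W = e^{M/2}$. Let $Z$ be a random vector, independent of $S_n$,
	whose density is a fixed Schwartz function with the Fourier transform $\chi$ supported in the unit ball. The density
	$f_n$ of $S_n + Z/W$ has the Fourier transform $\hat\nu_n(\xi) \chi(\xi/W)$, and $\abs{\chi(\xi/W) - 1} \leq C/W$ for
	$\abs{\xi} \leq r_0$. Hence, by Theorem \ref{thm:fourier} and \eqref{eq:grad},
	\begin{equation}
		\label{eq:density}
		\abs{f_n(y) - q(x, n)} \leq C M^{-1} q(0, n) + C e^{-M} \quad \text{for } \abs{y - x} \leq 2.
	\end{equation}
	Let $\rho_\pm = \rho(1 \pm 1/M)$ and $\eta = \PP(\abs{Z} > W\rho/M)$. Then
	\[
		\int_{B(x, \rho_-)} f_n(y) \ud y - \eta \leq \PP\big(S_n \in B(x, \rho)\big)
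		\leq \int_{B(x, \rho_+)} f_n(y) \ud y + \eta.
	\]
	By Markov's inequality, $\eta \rho^{-d} \leq C M e^{(d+1)\sqrt{M} - M/2} \leq e^{-\sqrt{M}}$. Together with
	\eqref{eq:density} this proves the estimate.

	Finally, assume \eqref{eq:log}. For small $r$,
	\[
		h(r) \leq r + \PP(\abs{v} > r^{-1/2}) \leq C \log^{-2/\gamma}(1/r).
	\]
	So $n\Psi(r) \leq C$ for $r \leq \exp(-n^{\gamma/2})$, and
	\begin{equation}
		\label{eq:lower}
		q(0, n) \geq c \exp\big(-d n^{\gamma/2}\big).
	\end{equation}
	Therefore $e^{-n^\gamma} \leq C n^{-\gamma} q(0, n)$.
\end{proof}

\section{The domain of attraction}
This section contains the proof of Theorem \ref{thm:B}. We use standard facts on regular variation, see \cite{bgt} and
\cite[Section VIII.9]{feller}. For $0 < \alpha < 2$, the function $V$ varies regularly of index $2 - \alpha$ if and only
if $\PP(\abs{v} > t)$ varies regularly of index $-\alpha$, and then $V(t)$ is comparable to $t^2\PP(\abs{v} > t)$. If
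$V$ varies slowly, then $t^2 \PP(\abs{v} > t) = o(V(t))$.

\subsection{Local and functional limit theorems}
\begin{lemma}
	\label{lem:RV}
	If $V$ varies regularly of index $2 - \alpha$, $0 < \alpha \leq 2$, then $\Psi$ varies regularly at zero of index
	$\alpha$.
\end{lemma}
\begin{proof}
	The case of finite variance is contained in Lemma \ref{lem:Psi}. Otherwise,
	$\Psi(r) \sim \EE(1 - j_d(r\abs{v}))$. We split this expectation at $r\abs{v} = \eta$, and let first $r$ and then
	$\eta$ tend to zero. If $\alpha = 2$, only the lower part matters, and \eqref{eq:j} gives
	$\Psi(r) \sim r^2 V(1/r)/(2d)$. If $\alpha < 2$, only the upper part matters. The law of $r\abs{v}$ divided by
	$\PP(\abs{v} > 1/r)$ converges weakly on $(\eta, \infty)$ to $\alpha t^{-1-\alpha} \ud t$. Hence
	$\Psi(r) \sim c_{d,\alpha} \PP(\abs{v} > 1/r)$, where
	\[
		c_{d,\alpha} = \alpha \int_0^\infty \frac{1 - j_d(t)}{t^{1+\alpha}} \ud t
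		= \frac{\Gamma(1 - \alpha/2) \Gamma(d/2)}{2^\alpha \Gamma((d+\alpha)/2)}. \qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
	By Lemma \ref{lem:RV}, the sequence $s_n$ exists and varies regularly of index $1/\alpha$. Moreover,
	$n\Psi(\abs{\xi}/s_n) \to \abs{\xi}^\alpha$, and Potter's bounds give
	$n\Psi(\abs{\xi}/s_n) \geq c\abs{\xi}^{\alpha/2}$ for $1 \leq \abs{\xi} \leq r_0 s_n$. By dominated convergence,
	$s_n^d q(s_n y, n)$ tends to $p_\alpha(y, 1)$ uniformly in $y$. The local statement now follows from Theorem
	\ref{thm:A}.

	The function $s_n^d p(s_n y, n)$ is the density of $(S_n + Z)/s_n$, where $Z$ is independent of $S_n$ and uniform in
	the unit ball. By Scheff\'e's lemma, $S_n/s_n$ converges in law to $B_1^\alpha$. Next, for a bounded stopping time
	$\tau$,
	\[
		S_{\tau + m} - S_\tau = \theta_1 \cdots \theta_\tau S'_m,
	\]
	where $S'$ is a copy of $S$ independent of the past. If $m/n \to t \geq 0$, the characteristic function of $S'_m/s_n$
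	tends locally uniformly to the radial function $e^{-t\abs{\xi}^\alpha}$. So the conditional characteristic function
	of the scaled increment has the same limit, uniformly in the past. For deterministic $\tau$ this gives convergence of
	the finite dimensional distributions. For $t = 0$ it verifies Aldous's tightness criterion
	\cite[Theorem 16.11]{kall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
	Only the necessity is left, and we may assume that $\EE\abs{v}^2 = \infty$. Suppose that the laws of $S_n/s_n$
	converge to $\lambda \neq \delta_0$. By tightness, $\calQ(\nu_n, s_n)$ stays bounded away from zero. Theorem
	\ref{thm:A} gives $\calQ(\nu_n, 1) \to 0$, so $s_n \to \infty$. By Lemma \ref{lem:heavy}, $U_n \leq s_n e^{M/2}$ for
	large $n$. For a fixed $t \geq 1$ we can therefore apply Theorem \ref{thm:fourier} with $R = \max\{U_n, s_n\}$ and
	$W = t/s_n$. We obtain
	\[
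		\lim_{n \to \infty} \int_{\abs{\xi} \leq t} \big| \hat\lambda(\xi) - e^{-n\Psi(\abs{\xi}/s_n)} \big| \ud\xi = 0.
	\]
	Let $Y$ be a rotation invariant random vector whose length has the law of $\abs{v}$, and let $\Phi$ be its
	characteristic function. By Lemma \ref{lem:Psi}, $-\log\Phi(\xi) \sim \Psi(\abs{\xi})$ at zero. Hence
	$\Phi(\xi/s_n)^n$ converges to $\hat\lambda$ locally in $L^1$. It follows that the sums of $n$ independent copies of $Y$,
	divided by $s_n$, converge in law to $\lambda$. In particular, $\lambda$ is rotation invariant and non-degenerate. By
	the classical description of the domains of attraction in $\RR^d$ \cite{rvaceva}, $\lambda$ is stable of some index
	$\alpha \in (0, 2]$, and $\EE(\abs{Y}^2; \abs{Y} \leq t) = V(t)$ varies regularly of index $2 - \alpha$.
\end{proof}

\subsection{P\'olya's formula}
\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
	We may assume that $\alpha + \beta < 2$. We have
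	$\abs{\PP(\abs{v} > t) - c_0 t^{-\alpha}} \leq C t^{-\alpha-\beta}$ for all $t > 0$. Since $d \geq 3$, the standard
	bounds for Bessel functions give $\abs{j_d'(t)} \leq C\min\{t, 1/t\}$. Thus, with $c_1 = c_0 c_{d,\alpha}$,
	\[
		\EE\big(1 - j_d(r\abs{v})\big) = -\int_0^\infty j_d'(t) \, \PP(\abs{v} > t/r) \ud t
		= c_1 r^\alpha + \calO(r^{\alpha+\beta}).
	\]
	The second summand in \eqref{eq:Psi} is $\calO(r^{2\min\{\alpha, 1\}} \log^2(1/r))$. Therefore
	$\Psi(r) = c_1 r^\alpha + \calO(r^{\alpha + \beta'})$ for some $\beta' > 0$, and
	\[
		\abs{q(x, n) - p_\alpha(x, c_1 n)}
		\leq C \int_{\RR^d} n \abs{\xi}^{\alpha+\beta'} e^{-cn\abs{\xi}^\alpha} \ud\xi + C e^{-cn}
		\leq C n^{-(d + \beta')/\alpha}.
	\]
	By Theorem \ref{thm:A}, with $\kappa' = \min\{\gamma, \beta'/\alpha\}$,
	\[
		p(x, n) = p_\alpha(x, c_1 n) + \calO\big(n^{-d/\alpha - \kappa'}\big).
	\]
	If $\kappa < \kappa'/(d + \alpha)$ and $\abs{x} \leq n^{1/\alpha + \kappa}$, the error is $o(n\abs{x}^{-d-\alpha})$.
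	It remains to insert \eqref{eq:polya}.
\end{proof}

\begin{remark}
	Some upper bound on $\abs{x}$ is needed. Indeed, $\abs{S_n - v_1}$ has the law of $\abs{S_{n-1}}$ and is independent
	of $v_1$, so $p(x, n) \geq \PP(v = x) \, p(0, n-1)$. Our hypothesis allows atoms of mass $c\abs{x}^{-\alpha-\beta}$
	along a sparse sequence of points. For $\beta < d$ they violate the formula when $\abs{x}$ exceeds a large power of
	$n$. We have not tried to optimize $\kappa$ or $\gamma$.
\end{remark}

\section{The strong ratio limit theorem}
To prove Theorem \ref{thm:C} we find, in each case, numbers $c_n > 0$ such that $\nu_n/c_n$ converges vaguely to the
Lebesgue measure.

In the first case we take $c_n = q(0, n)$. By Theorem \ref{thm:A}, \eqref{eq:grad} and \eqref{eq:lower}, we have
$\nu_n(B)/c_n \to \abs{B}$ for every ball $B$ of radius at most one. This implies vague convergence.

\subsection{Measures with a spectral gap}
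Assume that $d \geq 3$ and that $\mu$ has a spectral gap. We fix $m \geq k$ such that $\pi_0(\mu^m)$ has norm less than
one on $\calH_\perp$. Since
\[
	\norm{\pi_r(\mu) - \pi_s(\mu)} \leq \EE\min\{2, \abs{r - s}\abs{v}\},
\]
the operators $\pi_r(\mu)$ depend continuously on $r$ in norm, whatever the tails are.

\begin{lemma}
	\label{lem:gap}
	For every $r > 0$ we have $\norm{\pi_r(\mu^m)} < 1$.
\end{lemma}
\begin{proof}
	Let $T_r = \pi_r(\mu^m)$. For small $r$, the operator $T_r^* T_r$ is the sum of an operator of rank one and an
	operator of norm less than one. If $\norm{T_r} = 1$, then $T_r^* T_r$ has a fixed vector $\varphi \neq 0$. By
	\eqref{eq:form} and Lemma \ref{lem:dense}, $\varphi$ is fixed by $\pi_r(G)$, and so by all translations. This is
	impossible for $r > 0$. Thus the lemma holds for small $r$.

	For the remaining $r$ we argue as in \cite{lv}. Suppose that $\norm{\varphi_i} = 1$ and $\norm{T_r\varphi_i} \to 1$.
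	Since $\abs{T_r\varphi_i} \leq T_0\abs{\varphi_i}$, the spectral gap forces $\abs{\varphi_i} \to \one$ in $\calH$. We
	may therefore assume that $\abs{\varphi_i} = \one$. For $w \in K$ let
	$\psi_i(u) = \varphi_i(u) \overline{\varphi_i(uw)}$. Let $\pi'$ be the representation defined as $\pi_r$, but with
	$e_1$ replaced by $e_1 - we_1$. Then
	\[
		\pi'(g)\psi_i(u) = \pi_r(g)\varphi_i(u) \cdot \overline{\pi_r(g)\varphi_i(uw)},
	\]
	so $\norm{\pi'(g)\psi_i - \psi_i} \leq 2\norm{\pi_r(g)\varphi_i - \varphi_i}$. By \eqref{eq:form},
	$\norm{\pi'(\mu^m)} = 1$. A right translation on $K$ intertwines $\pi'$ with $\pi_s$, where $s = r\abs{e_1 - we_1}$.
	Choosing $w$ for which $s$ is small and positive, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
	The number $1$ is a simple eigenvalue of $\pi_0(\mu)$, and the rest of the spectrum lies in a smaller disc. By
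	perturbation theory there is $r_* > 0$ such that, uniformly for $r \leq r_*$,
	\[
		\pi_r(\mu)^n = \lambda(r)^n \Pi_r + \calO(e^{-cn}).
	\]
	Here $\lambda(r)$ is the only point of the spectrum near $1$, and $\Pi_r$ is the corresponding projection. Both are
	continuous in $r$, with $\lambda(0) = 1$ and $\Pi_0\one = \one$. Take $w \in K$ with $we_1 = -e_1$. The antilinear
	isometry $\varphi(u) \mapsto \overline{\varphi(uw)}$ commutes with $\pi_r(\mu)$. So the spectrum is symmetric about the
	real axis, and $\lambda(r)$ is real and positive. We set
	\[
		c_n = (2\pi)^{-d} \int_{\abs{\xi} \leq r_*} \lambda(\abs{\xi})^n \ud\xi.
	\]
	By continuity of $\lambda$, $c_n^{1/n} \to 1$. On the other hand, by Lemma \ref{lem:gap}, $\norm{\pi_r(\mu)^n}$ decays
	exponentially, uniformly on compact subsets of $(0, \infty)$. Hence only an arbitrarily small neighbourhood of the
	origin contributes to $c_n$, and there $\Pi_r\one$ is close to $\one$. By \eqref{eq:fourier} and the inversion formula,
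	\[
		\lim_{n \to \infty} c_n^{-1} \EE f(S_n) = \int_{\RR^d} f(y) \ud y
	\]
	for every continuous integrable $f$ whose Fourier transform has compact support. We fix a strictly positive function
	$f_0$ of this kind and take $f(y) = f_0(y) e^{i\sprod{\xi}{y}}$. By L\'evy's continuity theorem, the measures
	$f_0 \nu_n/c_n$ converge weakly to $f_0(y) \ud y$, which gives the vague convergence of $\nu_n/c_n$.
\end{proof}

\subsection{The plane}
\label{sub:plane}
Let now $d = 2$ and $\mu \in \mathscr{D}$. Lemma \ref{lem:SK} is no longer available, but rotations commute, and this
provides exact translations.

\begin{lemma}
	\label{lem:plane}
	For every $z \in \RR^2$ and $\eta > 0$ there are $c, C > 0$ such that for all $n \in \NN$ and all open sets
	$E \subset \RR^2$,
	\[
		\nu_n(E) \leq (1 + \eta) \, \nu_n\big(E + B(z, \eta)\big) + C e^{-cn}.
	\]
\end{lemma}
\begin{proof}
	For $g, g' \in G$, the vector $t(g, g') = g'g(y) - gg'(y)$ does not depend on $y$. As $G$ is not abelian, there are
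	$g, g' \in \supp\mu$ with $\tau = \abs{t(g, g')} > 0$. Every vector is a finite sum of vectors of length $\tau$, and
	the inequality can be iterated. So we may assume that $\abs{z} = \tau > \eta$. Let $B = B(z, \eta)$.

	For $i \leq n/2$ put $T_i = \theta_1 \cdots \theta_{2i-2} \, t(X_{2i-1}, X_{2i})$. Interchanging $X_{2i-1}$ and
	$X_{2i}$ preserves the law of the sequence. It replaces $S_n$ by $S_n + T_i$ and $T_i$ by $-T_i$, and it does not
	change the other vectors $T_l$. Let $N_\pm$ be the number of indices $i$ with $\pm T_i \in B$, and let
	$N = N_+ + N_-$. Given $N$, the variable $N_+$ is binomial with parameters $N$ and $1/2$.

	The rotation parts of the products of an even number of elements of $\supp\mu$ are dense in $\SO(2)$. By compactness
	of $\SO(2)$, there is $m$ such that, given the past, one of the next $m$ vectors $T_i$ falls in $B$ with probability
	bounded below. Consequently, $N \geq cn$ with probability at least $1 - Ce^{-cn}$. Therefore the event
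	$F = \{N_- + 1 \leq (1 + \eta) N_+\}$ has probability at least $1 - Ce^{-cn}$. Interchanging the $i$th pair in the
	$i$th summand, we get
	\begin{align*}
		\PP(S_n \in E, F)
		&\leq (1 + \eta) \sum_i \EE\Big(\frac{1}{N_- + 1}; \, S_n \in E, \, T_i \in B\Big) \\
		&= (1 + \eta) \sum_i \EE\Big(\frac{1}{N_-}; \, S_n + T_i \in E, \, -T_i \in B\Big)
		\leq (1 + \eta) \, \nu_n(E + B). \qedhere
	\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
	We cover $B(0, 2)$ by finitely many balls of radius $1/2$ and apply Lemma \ref{lem:plane} with $\eta = 1/2$ to their
	translates. This gives $p(x, n) \leq C p(x', n) + Ce^{-cn}$ whenever $\abs{x - x'} \leq 1$. Hence
	\begin{equation}
		\label{eq:harnack}
		p(x, n) \leq C^{\abs{x} + 1} \big(p(0, n) + e^{-cn}\big), \qquad x \in \RR^2.
	\end{equation}
	Given $\eta > 0$, choose $R$ such that $\PP(\abs{v} \leq R) \geq e^{-\eta}$ and $\theta$ is not almost surely the
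	identity under $\bar\mu_R$. The mean of $\theta$ under $\bar\mu_R$ is a complex number $\Theta_R \neq 1$ of modulus at
	most one. So $\sum_{l < m \leq n} \Theta_R^{m-l-1} = \calO(n)$, and the computation from Lemma \ref{lem:block} shows
	that the walk driven by $\bar\mu_R$ has second moment $\calO(n)$. Thus, with constants depending on $\eta$, there is
	$x$ such that $\abs{x} \leq C\sqrt{n}$ and $p(x, n) \geq c n^{-1} e^{-\eta n}$. Since $\eta$ is arbitrary,
	\eqref{eq:harnack} implies that $p(0, n)^{1/n} \to 1$.

	Let $c_n = p(0, n)$. By \eqref{eq:harnack}, the measures $\nu_n/c_n$ are uniformly bounded on compact sets. Let
	$\lambda$ be any of their vague limit points. In Lemma \ref{lem:plane} the error is $o(c_n)$. Applying that lemma to
	the $\eta$-neighbourhood of a compact set $E$ and letting $\eta$ tend to zero, we get $\lambda(E) \leq \lambda(E + z)$
	for all $z$. So $\lambda$ is a multiple of the Lebesgue measure. By the choice of $c_n$, the factor equals one.
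\end{proof}

\begin{remark}
	One case of the equidistribution problem for $\mu \in \mathscr{D}$ is left open here: $d \geq 3$, the logarithmic
	moment \eqref{eq:log} is infinite, and there is no spectral gap. It is conjectured that every measure generating a
	dense subgroup of $\SO(d)$, $d \geq 3$, has a spectral gap (see \cite{bds} for simple groups). If so, this case does
	not occur, and Theorem \ref{thm:C} holds for all $\mu \in \mathscr{D}$.
\end{remark}

\end{document}
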